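\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{procedure}{Procedure}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ts}{\theta^{\ast}}

\title{Limit Laws, Coverage and Exactness of Approximate Bayesian Computation without Summary Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Bayesian computation (ABC) is often run by comparing the empirical distributions of observed and simulated data. Concentration rates are known for this form of the method, but not the limiting shape of the posterior, its coverage, or whether it loses information. We answer these questions for discrepancies given by a norm in which the data obey a central limit theorem. At tolerances of order $n^{-1/2}$ the ABC posterior converges to a Gaussian law convolved with a random log-concave law. For every norm, its equal-tailed credible intervals have at least their nominal coverage in the limit. If the discrepancy separates distributions, the ABC posterior approaches the exact posterior in total variation as the tolerance is reduced. For regular hidden Markov models we give one discrepancy, the same for all models, such that a tolerance $\epsilon_n$ of polynomial cost recovers the exact posterior if and only if $\sqrt n\,\epsilon_n\to0$. In contrast, Wasserstein ABC in five or more dimensions can fail to be exact at every polynomial cost.
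\end{abstract}

\section{Introduction}

Bayesian inference for an unknown parameter $\ts$ rests on the likelihood, and in many models the likelihood cannot be evaluated although data are easy to simulate. Approximate Bayesian computation (ABC) then draws a parameter from the prior, simulates a data set, and keeps the parameter if the simulated data lie within a tolerance $\epsilon$ of the observed data. Its user needs to know whether the uncertainty it reports can be trusted, and whether it can reproduce the exact posterior at a cost that can be paid. The answers depend on how the two data sets are compared.

One choice is to compare them observation by observation. For hidden Markov models (HMMs), Dean and Singh \cite{DS} proved that the resulting posterior is asymptotically normal about the wrong point, with a bias that is $O(\epsilon)$ in general and $O(\epsilon^2)$ for smooth Lebesgue densities. At a fixed tolerance, therefore, the credible intervals of a biased posterior eventually miss $\ts$. Adding noise to the data removes the bias but loses information \cite{DSJP}.

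A second choice is to compare a fixed, finite vector of summary statistics. The large sample theory is due to Frazier, Martin, Robert and Rousseau \cite{FMRR} and to Li and Fearnhead \cite{LF1,LF2}. With $\epsilon=o(n^{-1/2})$ one recovers the posterior given the summary, and whatever the summary discards is lost. Much effort has gone into learning good summaries; see \cite{FP} and, for recent guarantees, \cite{LT}.

A third choice avoids summaries and compares empirical distributions, using the maximum mean discrepancy (MMD) \cite{PJS}, the Wasserstein distance \cite{BJGR}, its sliced version \cite{Nad}, or the energy distance \cite{NALF}. The general theory for these methods consists of consistency results and concentration rates \cite{BJGR,LDA,Ng}. Frazier \cite{Fr} obtained efficient point estimators for specially chosen distances. As far as we know, there has been no general description of the limiting posterior, no guarantee of coverage, and no result showing that the discrepancies in common use recover the exact posterior at polynomial cost. There is reason for doubt on the last two points. Minimum distance estimators based on these discrepancies are usually inefficient, and overconfidence has been observed in many simulation-based methods \cite{Her}. This paper supplies all three results.

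\subsection{Contributions and Structure}

We treat a discrepancy as a norm on a Banach space in which a statistic of the data is asymptotically Gaussian. This covers finite vectors of summaries and MMD, and for bounded data it covers the energy distance and the univariate and sliced $1$-Wasserstein distances.

We first identify the limit of the ABC posterior (Theorem \ref{limit}). In finite dimensions this limit is essentially the one in \cite{FMRR,LF2}. We then show that ABC is asymptotically never overconfident about a linear function of the parameter (Theorem \ref{cover}). This is easy when the summary and the parameter have the same dimension, since the Gaussian limit is then convolved with a fixed symmetric law. In general the ABC posterior is displaced by a random nonlinear function of ancillary statistics, and the theorem says that its extra width always pays for the displacement.

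Our main result is that ABC recovers the exact posterior (Theorem \ref{exact}). For independent data it suffices that the norm separates probability distributions (Theorem \ref{iid}). For HMMs a single explicit discrepancy works for all regular models, and we characterise the tolerances of polynomial cost that give the exact posterior (Theorem \ref{hmm}). No summary is chosen or learned, and the data are not perturbed.

The difficulty is that conditioning on a small ball in infinite dimensions need not behave like conditioning on its centre. The Lebesgue differentiation theorem, which underlies the small-tolerance analysis in \cite{DS}, is false for Gaussian measures even on Hilbert space \cite{PRT}. We replace it by two inequalities that depend on neither the dimension nor the shape of the ball (Theorem \ref{gauss}). They combine log-concavity with the Gaussian isoperimetric and Poincar\'e inequalities. The Lipschitz estimate in the first is of the same type as the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}.

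Section 2 gives the notation and assumptions, Section 3 the results, and Section 4 a summary. The proofs are in four appendices.

\section{Notation and Assumptions}

\subsection{Notation and Main Assumptions}

The parameter set $\Theta\subset\R^d$ is compact and the true value $\ts$ is an interior point. Under $\PP_\theta$ the observations $Y_{1:n}$ have a density that is jointly measurable in the parameter and the observations. The data $\hat Y_{1:n}$ are drawn from $\PP_{\ts}$, and convergence in probability refers to this law. The prior has a bounded density $\pi_0$ that is continuous and positive at $\ts$. The exact posterior is denoted by $\pi_n$. Posteriors are regarded as laws either of $\theta$ or of $h=\sqrt n(\theta-\ts)$, and we write $\theta_{n,h}=\ts+h/\sqrt n$.

Let $(\B,\|\cdot\|)$ be a separable Banach space with closed balls $B(x,c)$. Data sets are compared through a measurable statistic $T_n=T_n(Y_{1:n})\in\B$, typically an embedding of the empirical distribution. Its observed value is $\hat T_n$. For the map $\mu$ in (A1) below we put
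\[
S_n=\sqrt n\,(T_n-\mu(\ts)),\qquad \hat S_n=\sqrt n\,(\hat T_n-\mu(\ts)).
\]
The Euclidean norm is $|\cdot|$, the standard normal distribution function and density are $\Phi$ and $\varphi$, and $\|P-P'\|_{TV}=\sup_E|P(E)-P'(E)|$. The constant $C$ may change from line to line.

\subsection{Particular Assumptions}

\begin{itemize}
\item[(A1)] The map $\mu:\Theta\to\B$ is continuous and injective. It is differentiable at $\ts$, and its derivative $\dot\mu:\R^d\to\B$ is injective.

\item[(A2)] There is a centred Gaussian element $G$ of $\B$, with law $\gamma$, such that $S_n$ converges weakly to $G+\dot\mu h$ under $\PP_{\theta_{n,h}}$ for every $h$. The range of $\dot\mu$ lies in the Cameron--Martin space $H$ of $\gamma$.

\item[(A3)] For some $p>d$ we have $\sup_n\sup_\theta\E_\theta\|\sqrt n(T_n-\mu(\theta))\|^p<\infty$.

\item[(A4)] The model is locally asymptotically normal. That is, for every $h$ the log likelihood ratio of $\theta_{n,h}$ to $\ts$ equals $h\cdot\Delta_n-\frac12h^\top Ih+o_P(1)$, where $I$ is nonsingular and $\Delta_n$ converges weakly to $N(0,I)$. Moreover, for every $\eta>0$ there is a continuous linear map $F:\B\to\R^d$ with
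\[
\limsup_n\PP_{\ts}(|\Delta_n-F\hat S_n|>\eta)\le\eta .
\]

\item[(A5)] Assumption (A3) holds for every $p$, the space $H$ is infinite dimensional, and for some $\beta>0$ we have $\gamma(B(0,c))\ge\exp(-c^{-\beta})$ for all small $c$. There is a $\delta\in(0,\frac12)$ with the following property. For every $A$, all large $n$ and all $|h|\le n^\delta$, the law of $S_n$ under $\PP_{\theta_{n,h}}$ can be coupled with $G$ so that $\|S_n-\dot\mu h-G\|\le n^{-\delta}$ with probability at least $1-n^{-A}$.
\end{itemize}

\begin{remark}
Assumptions (A1)--(A3) are infinite dimensional forms of the usual conditions on summary statistics. Assumption (A4) is used only for comparison with the exact posterior. It asks that the score can be approximated by the test functions of the discrepancy, and not that it is one of them. Assumption (A5) is used only when $\sqrt n\,\epsilon_n\to0$ at a speed that we do not get to choose. Section 3.3 verifies the assumptions in concrete settings.
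\end{remark}

\section{Approximate Bayesian Computation}

\subsection{Structure of the ABC Posterior}

We study the basic rejection sampler with a deterministic tolerance $\epsilon_n>0$.

\begin{procedure}[Rejection ABC]
Draw $\theta$ from $\pi_0$ and $Y_{1:n}$ from $\PP_\theta$. Return $\theta$ if $\|T_n-\hat T_n\|\le\epsilon_n$, and otherwise start again.
\end{procedure}

Given the data, let $\pi_n^\epsilon$ be the law of the output and let $a_n$ be the probability that one trial succeeds. A draw costs on average $1/a_n$ simulated data sets. We call the tolerance \emph{affordable} if $\PP_{\ts}(a_n\ge n^{-A})\to1$ for some $A$. Put $c_n=\sqrt n\,\epsilon_n$.

Replacing $S_n$ by its limit suggests the following objects. For $c>0$ and $x$ in the support of $\gamma$, let
\[
L_c(h;x)=\gamma\big(B(x-\dot\mu h,c)\big),\qquad Z_c(x)=\int_{\R^d}L_c(h;x)\,dh,\qquad \Pi_c(dh\mid x)=\frac{L_c(h;x)\,dh}{Z_c(x)} .
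\]
Under (A1) and (A2), the Cameron--Martin theorem shows that the law of $G+\dot\mu h$ has density $\exp(h\cdot\Delta(G)-\frac12h^\top Jh)$ with respect to $\gamma$. Here $J$ is the positive definite matrix with $h^\top Jh=|\dot\mu h|_H^2$, and $\Delta(G)\sim N(0,J)$. Put $\hat h=J^{-1}\Delta(G)$, so that $N(\hat h,J^{-1})$ is the exact posterior in the Gaussian problem. Define
\[
\omega(c)=\inf_F\Big\{c\,\|J^{1/2}F\|_{op}+\big(\E|J^{1/2}(FG-\hat h)|^2\big)^{1/2}\Big\},
\]
where the infimum is over continuous linear maps $F:\B\to\R^d$ with $F\dot\mu=\Id$. The following theorem is the key to all our results. It is proved in Appendix B.

\begin{theorem}\label{gauss}
Let $\gamma$ be any centred Gaussian measure on a separable Banach space, let $\dot\mu:\R^d\to H$ be linear and injective, and let $c>0$.
\begin{itemize}
\item[(a)] Almost surely $\Pi_c(\cdot\mid G)=N(\hat h,J^{-1})\ast R_c$. The law $R_c$ has a log-concave density and is a function of $G-\dot\mu\hat h$, which is independent of $\hat h$.
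\item[(b)] For every $v\ne0$ and $\alpha\in(0,\frac12]$,
\[
\PP\big(\Pi_c(\{h:v\cdot h\le0\}\mid G)>1-\alpha\big)\le\alpha .
\]
\item[(c)] $\E\|\Pi_c(\cdot\mid G)-N(\hat h,J^{-1})\|_{TV}\le\omega(c)$, and $\omega(c)\to0$ as $c\to0$.
\end{itemize}
\end{theorem}

\subsection{Theoretical Results}

The next three theorems are proved in Appendix C. The first shows that $\Pi_c$ describes the ABC posterior. It remains valid when $c_n\to0$, although the acceptance events then have vanishing probability and the central limit theorem says nothing about them.

\begin{theorem}\label{limit}
Suppose that (A1)--(A3) hold. In each of the following cases there are $G_n\sim\gamma$, defined on an extension of the probability space of the data, such that $\|\hat S_n-G_n\|\to0$ in probability and the stated conclusion holds.
\begin{itemize}
\item[(i)] If $c_n\to c\in(0,\infty)$, then $\|\pi_n^\epsilon-\Pi_c(\cdot\mid G_n)\|_{TV}\to0$ in probability. Also $n^{d/2}a_n$ converges weakly to $\pi_0(\ts)Z_c(G)\in(0,\infty)$.
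\item[(ii)] If (A5) holds, $c_n\to0$ and the tolerance is affordable, then $\|\pi_n^\epsilon-\Pi_{c_n}(\cdot\mid G_n)\|_{TV}\to0$ in probability.
\end{itemize}
\end{theorem}

The second concerns coverage. It needs no tuning of the norm or the tolerance, and it does not require $T_n$ to carry all the information in the data.

\begin{theorem}\label{cover}
Suppose that (A1)--(A3) hold and $\epsilon_n\to0$. Suppose also that either $\liminf c_n>0$, or (A5) holds and the tolerance is affordable. Then for every $\alpha\in(0,\frac12)$ and all convex Borel sets $C_n\subset\R^d$ that do not contain $\ts$,
\[
\limsup_n\PP_{\ts}\big(\pi_n^\epsilon(\theta\in C_n)\ge1-\alpha\big)\le\alpha .
\]
In particular, for every $v\neq0$, the interval between the $\alpha$ and $1-\alpha$ quantiles of $v\cdot\theta$ under $\pi_n^\epsilon$ has asymptotic coverage at least $1-2\alpha$.
\end{theorem}

The third compares ABC with exact Bayesian inference.

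\begin{theorem}\label{exact}
Suppose that (A1)--(A4) hold. Then $J=I$, and the following statements hold.
\begin{itemize}
\item[(a)] If $c_n\to c\in(0,\infty)$, then $0<\lim_n\E_{\ts}\|\pi_n^\epsilon-\pi_n\|_{TV}\le\omega(c)$.
\item[(b)] For every sequence $M_n\to\infty$ there are tolerances such that $\|\pi_n^\epsilon-\pi_n\|_{TV}\to0$ in probability and $\PP_{\ts}(1/a_n\le M_nn^{d/2})\to1$.
\item[(c)] If (A5) also holds and the tolerance is affordable, then
\[
\|\pi_n^\epsilon-\pi_n\|_{TV}\to0\ \text{ in probability}\quad\Longleftrightarrow\quad\sqrt n\,\epsilon_n\to0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The exact posterior occupies a region of prior mass of order $n^{-d/2}$, so (b) is the best order of cost that proposals from the prior allow. The cost exponent does not involve the dimension of the observations, although the speed of convergence may. The norm affects $\omega$ but not the limit as $c\to0$. Thus ABC finds the efficient weighting of infinitely many moment conditions without estimating it.
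\end{remark}

\subsection{Independent Data and Hidden Markov Models}

The two theorems of this section are proved in Appendix D. We begin with independent observations from laws $P_\theta$ on a space $\mathcal Y$.

\begin{theorem}\label{iid}
Suppose that $\theta\mapsto P_\theta$ is injective, continuous in total variation, and differentiable in quadratic mean at $\ts$ with nonsingular Fisher information. Let $\psi:\mathcal Y\to\B$ be bounded and measurable, and put $T_n=n^{-1}\sum_t\psi(Y_t)$ and $\mu(\theta)=\int\psi\,dP_\theta$. Suppose that $\psi(Y_1)$ satisfies the central limit theorem in $\B$ under $P_{\ts}$, and that $\sup_{n,\theta}\E_\theta\|\sqrt n(T_n-\mu(\theta))\|<\infty$. If $P\mapsto\int\psi\,dP$ is injective on probability measures, then (A1)--(A4) hold.
\end{theorem}

The central limit and moment conditions are automatic when $\B$ is a Hilbert space. They also hold when $\B$ is the $L^1$ space of a finite measure and the functions $\psi(y)$ are uniformly bounded; see \cite{LeT}. Theorem \ref{iid} therefore covers MMD with any bounded characteristic kernel whose Hilbert space is separable. For observations in a bounded subset of $\R^m$, take $\psi(y)(u,t)=\mathbb I\{u\cdot y\le t\}$, where $u$ is a unit vector and $t$ ranges over a large interval. The $L^2$ norm then gives the energy distance, and the $L^1$ norm gives the sliced $1$-Wasserstein distance, which for $m=1$ is the $1$-Wasserstein distance itself.

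Now let $\{X_t,Y_t\}$ be a stationary HMM with Polish hidden state space, transition kernel $Q_\theta$ and observations in $\R^m$. Fix functions $f_1,f_2,\dots$, where $f_j$ is a function of $y_{1:j}$ and $|f_j|\le1$. We require that, for every $k$, those $f_j$ that depend only on $y_{1:k}$ span a dense subspace of $L^2(P)$ for every probability measure $P$ on $(\R^m)^k$. An enumeration of the indicators of rational boxes will do. Fix $q\in[1,\infty)$ and weights $0<b_j\le C\exp(-j^s)$ with $s>0$. Take $\B=\ell^q$ and
\begin{equation}\label{disc}
T_{n,j}=\frac{b_j}{n-j+1}\sum_{t=1}^{n-j+1}f_j(Y_{t:t+j-1})\quad(j\le n/2),\qquad T_{n,j}=0\quad(j>n/2).
\end{equation}
For $q=1$ and $b_j=2^{-j}$ this is an empirical form of the distributional distance \cite{Gray}. It does not depend on the model. We use the following conditions.

\begin{itemize}
\item[(H1)] There are $\varrho\in(0,1)$ and probability measures $\nu_\theta$ with $Q_\theta(x,\cdot)\ge\varrho\,\nu_\theta$ for all $x$ and $\theta$. Distinct parameters give distinct laws for the observed process.
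\item[(H2)] For all $k$ and all measurable $f$ with $|f|\le1$, the map $\theta\mapsto\E_\theta f(Y_{1:k})$ is continuous. On a fixed neighbourhood of $\ts$ its first two derivatives exist and are bounded by $Ck^2$.
\item[(H3)] The model is locally asymptotically normal as in (A4). For every $\eta>0$ there are $k$ and a centred, square integrable $\R^d$-valued function $\dot\ell$ such that
\[
\limsup_n\PP_{\ts}\Big(\Big|\Delta_n-n^{-1/2}\sum_{t=1}^{n-k+1}\dot\ell(\hat Y_{t:t+k-1})\Big|>\eta\Big)\le\eta .
\]
\end{itemize}

The minorisation in (H1) is weaker than the two-sided bound on the transition density in \cite{DS}. Condition (H2) holds when the logarithms of the transition, emission and invariant densities have two derivatives in $\theta$ with uniformly bounded second moments. Condition (H3) is the conclusion of the classical likelihood theory for HMMs with nonsingular Fisher information \cite{BR,DMR}, where $\dot\ell$ is the score of one observation given the preceding $k-1$. No smoothness in $y$ is assumed.

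\begin{theorem}\label{hmm}
Under (H1)--(H3), the statistic \eqref{disc} satisfies (A1)--(A5). Consequently every affordable tolerance $\epsilon_n\to0$ gives the coverage in Theorem \ref{cover}. An affordable tolerance gives the exact posterior in the limit if and only if $\sqrt n\,\epsilon_n\to0$, and such tolerances exist.
\end{theorem}

\subsection{A Discrepancy for which Exactness Fails}

A discrepancy that separates distributions need not give the exact posterior if it converges more slowly than $n^{-1/2}$.

\begin{example}
Let $Y_t=\theta\xi_t$, where the $\xi_t$ are independent standard Gaussian vectors in $\R^m$ and $m\ge5$. Take $\ts=1$ and the uniform prior on $[\frac12,\frac32]$. Run Procedure 1 with the $2$-Wasserstein distance between empirical measures. Then there is a $\kappa>0$ such that, for every affordable tolerance,
\[
\pi_n^\epsilon(\theta\le1-\kappa n^{-2/m})\ge\tfrac12-o_P(1).
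\]
The exact posterior gives this set vanishing mass, because $n^{-2/m}\gg n^{-1/2}$.
\end{example}

\begin{proof}
Let $M$ and $M'$ be the averages of $|\hat Y_t|^2$ and of the simulated $|\xi_t|^2$. The squared distance is $W^2(\theta)=M+\theta^2M'-2\theta\Gamma$, where $\Gamma$ is the largest average inner product over matchings and does not depend on $\theta$. Given $\xi$, the accepted parameters thus form the intersection of $[\frac12,\frac32]$ with an interval centred at
\[
\theta^\circ=\frac{\Gamma}{M'}=1+\frac{M-M'-W^2(1)}{2M'} .
\]
For a small constant $\kappa'$, the union of the balls of radius $\kappa'n^{-1/m}$ about the $\hat Y_t$ has Gaussian measure at most $\frac14$. With conditional probability at least $1-e^{-n/8}$, half of the $\xi_t$ lie outside it, and then $W^2(1)\ge\frac12\kappa'^2n^{-2/m}$. Also $|M'-m|\le n^{-1/2}\log n$ outside an event whose probability is $O(n^{-A})$ for every $A$, and the same bound holds for $M$ with probability tending to one.

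On these events $\theta^\circ\le t_n:=1-\kappa n^{-2/m}$ for a suitable $\kappa>0$. Suppose that the accepted set has length $y>0$ above $t_n$. Then $y\le\frac32-t_n$, and its length below $t_n$ is at least $\min(y,t_n-\frac12)\ge(1-o(1))y$. The exceptional values of $\xi$ have probability $o(a_n)$, so the claim follows.
\end{proof}

The displacement $n^{-2/m}$ is the square of the order $n^{-1/m}$ below which no tolerance is affordable. It is a counterpart of the $\epsilon^2$ bias found in \cite{DS}.

\section{Summary}

When ABC compares data sets in a norm for which a central limit theorem holds, a positive tolerance widens the posterior but does not reduce the asymptotic coverage of equal-tailed intervals. When the norm also sees the whole distribution, the extra width disappears as $\sqrt n\,\epsilon_n$ decreases, and the exact posterior is recovered at polynomial cost. For regular HMMs, neither the bias of observation-wise ABC nor the information loss of finite summaries is therefore inherent in the method. We have assumed a correctly specified model and a deterministic tolerance. We make no claim about tolerances of superpolynomial cost or about non-convex hypotheses and highest density regions.

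\section*{Appendix A: Auxiliary Results}

We collect the known results used below. For Lemmas \ref{logc} and \ref{iso} see \cite{Bog,LeT,Pre,Sid}. In both, $\gamma$ is a centred Gaussian measure on a separable Banach space, with Cameron--Martin space $H$.

\begin{lemma}\label{logc}
Marginals of log-concave functions are log-concave. The measure $\gamma$ is log-concave, its support is the closure $\overline H$, and its norm has moments of all orders. For every $x$ we have $\gamma(B(x,c))\le\gamma(B(0,c))$, and for $u\in H$ we have $\gamma(B(u,c))\ge e^{-|u|_H^2/2}\gamma(B(0,c))$. If $G_1,G_2,\dots$ are centred and jointly Gaussian, then $\PP(|G_j|\le t_j\text{ for all }j)\ge\prod_j\PP(|G_j|\le t_j)$.
\end{lemma}

For $x\in\overline H$, the map $c\mapsto\gamma(B(x,c))$ is thus positive and log-concave on $(0,\infty)$, and hence continuous. So every sphere of positive radius about $x$ is $\gamma$-null.

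\begin{lemma}\label{iso}
If $B_H$ is the unit ball of $H$, then $\gamma(E+tB_H)\ge\Phi(\Phi^{-1}(\gamma(E))+t)$ for closed $E$ and $t\ge0$. If $\xi$ is standard Gaussian in $\R^D$ and $z$ is $1$-Lipschitz, then $\Var z(\xi)\le1$.
\end{lemma}

\begin{lemma}[One-dimensional case of \cite{Caf}]\label{caf}
A law on $\R$ whose density is $\varphi$ times a log-concave function is the image of $N(0,1)$ under a nondecreasing $1$-Lipschitz map.
\end{lemma}

\begin{lemma}[Zaitsev \cite{Zai}; see also \cite{BM}]\label{zai}
Let $V$ be a sum of independent centred random vectors in $\R^D$, each of length at most $b$. For every $t>0$ it can be coupled with a centred Gaussian vector $V'$ of the same covariance so that
\[
\PP(|V-V'|>t)\le CD^{5/2}\exp\{-t/(CD^{5/2}b)\},
\]
where $C$ is an absolute constant.
\end{lemma}

\section*{Appendix B: Proof of Theorem \ref{gauss}}

After a linear change of parameter we may take $J=\Id$. The columns $e_1,\dots,e_d$ of $\dot\mu$ are then orthonormal in $H$. Complete them to an orthonormal basis of $H$. We may write $G=\sum_j\xi_je_j$, where the $\xi_j$ are independent standard normal variables and the series converges almost surely in $\B$. Then $\hat h=(\xi_1,\dots,\xi_d)$. Let $G'$ be an independent copy of $G$, and put $G^\perp=\sum_{j>d}\xi_je_j$.

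Choose $\lambda>0$ with $\|\dot\mu h\|\ge\lambda|h|$. For $|h|\ge2(\|x\|+c)/\lambda$ and every $p$,
\begin{equation}\label{gtail}
L_c(h;x)\le\PP(\|G'\|\ge\lambda|h|/2)\le C_p|h|^{-p}.
\end{equation}
Hence $0<Z_c(x)<\infty$ for $x\in\overline H$.

For (a), put $k_c(w)=\PP(\|\dot\mu w+G'^\perp-G^\perp\|\le c\mid G)$, which is log-concave in $w$ by Lemma \ref{logc}. Conditioning on the first $d$ coordinates of $G'$ gives
\[
L_c(h;G)=\int(2\pi)^{-d/2}e^{-|h-\hat h-w|^2/2}\,k_c(w)\,dw .
\]
So (a) holds with $R_c(dw)=k_c(w)\,dw/Z_c(G)$.

For (b) and (c) we first reduce to finite dimensions. Let $G^D=\sum_{j\le D}\xi_je_j$ for $D\ge d$, and define $L_c^D$ and $\Pi_c^D$ from the law of $G^D$. Since spheres are null, almost surely $L_c^D(h;G^D)\to L_c(h;G)$ for every $h$. The bound \eqref{gtail} is uniform in $D$, because $\E\|G^D\|^p\le\E\|G\|^p$ by Jensen's inequality and $\sup_D\|G^D\|<\infty$. By dominated convergence, $\Pi_c^D(\cdot\mid G^D)\to\Pi_c(\cdot\mid G)$ in total variation almost surely. By Fatou's lemma it suffices to prove the inequalities in (b) and (c) for $\Pi_c^D$, with the same $\omega$.

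Identify the span of $e_1,\dots,e_D$ with Euclidean $\R^D$, so that $G^D=\xi$ is standard Gaussian. The map $\dot\mu$ becomes the inclusion $U$ of the first $d$ coordinates, and the ball of radius $c$ becomes a symmetric convex body $K$. For $x\in\R^D$, let $\Q_x$ be the law of a pair $(h,w)\in\R^d\times K$ with density proportional to
\[
\exp(-\tfrac12|x+\zeta|^2),\qquad\text{where }\zeta=w-Uh .
\]
Its $h$-marginal is $\Pi_c^D(\cdot\mid x)$. Write $\E_x$ and $\Cov_x$ for expectation and covariance under $\Q_x$.

\begin{lemma}\label{key}
The following statements hold for every $x\in\R^D$.
\begin{itemize}
\item[(i)] $\Q_{-x}$ is the image of $\Q_x$ under $(h,w)\mapsto(-h,-w)$.
\item[(ii)] $\nabla_x\E_xg=-\Cov_x(g,\zeta)$ for every measurable $g(h,w)$ of polynomial growth.
\item[(iii)] $\Cov_x(\zeta)\preceq\Id$.
\item[(iv)] $|\Cov_x(\mathbb I_E,\zeta)|\le\varphi(\Phi^{-1}(\Q_x(E)))$ for every event $E$ with $0<\Q_x(E)<1$.
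\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $K=-K$. The laws $\Q_x$ form an exponential family with natural parameter $x\in\R^D$ and statistic $-\zeta$, which gives (ii).

The density of $\zeta$ is proportional to $e^{-|x+\zeta|^2/2}\operatorname{vol}\{h:\zeta+Uh\in K\}$, and the volume is log-concave in $\zeta$ by Lemma \ref{logc}. Let $u$ be a unit vector. A second use of Lemma \ref{logc} shows that the density of $u\cdot\zeta$ is $\varphi$ times a log-concave function. By Lemma \ref{caf}, $u\cdot\zeta$ has the law of $\tau(N)$, where $N\sim N(0,1)$ and $\tau$ is nondecreasing and $1$-Lipschitz. This proves (iii).

Among events of a given probability, the covariance with $u\cdot\zeta$ is largest for an upper level set of $u\cdot\zeta$. So, with $t=\Phi^{-1}(1-\Q_x(E))$,
\[
\Cov_x(\mathbb I_E,u\cdot\zeta)\le\Cov(\mathbb I_{N>t},\tau(N))\le\Cov(\mathbb I_{N>t},N)=\varphi(t).
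\]
The second inequality holds because $\mathbb I_{N>t}$ and $N-\tau(N)$ are both nondecreasing in $N$. Taking the supremum over $u$ gives (iv).
\end{proof}

We now prove (b). Put $z(x)=\Phi^{-1}(\Q_x(v\cdot h\le0))$. By (ii) and (iv) we have $|\nabla z|\le1$. By (i), and because $h$ has a density, $z$ is odd. So the closed set $\{z\le0\}$ has Gaussian measure at least $\frac12$, and for $t\ge0$ its $t$-neighbourhood lies in $\{z\le t\}$. Lemma \ref{iso} gives $\PP(z(\xi)>t)\le1-\Phi(t)$. Taking $t=\Phi^{-1}(1-\alpha)$ proves (b).

We turn to (c). Under $\Q_x$, the conditional law of $h$ given $w$ is $N(U^\top x+U^\top w,\Id)$. Therefore
\begin{equation}\label{tv}
\|\Pi_c^D(\cdot\mid x)-N(U^\top x,\Id)\|_{TV}\le(2\pi)^{-1/2}\,\E_x|U^\top w| .
\end{equation}
Let $F$ be as in the definition of $\omega$. Its restriction to $\R^D$ is $U^\top+M$, where $MU=0$. The rows $r_i$ of $M$ satisfy
\[
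\sum_i|r_i|^2=\sum_{d<j\le D}|Fe_j|^2\le\E|FG-\hat h|^2 .
\]
Since $Mw=M\zeta$, we have $U^\top w=Fw-M\zeta$, and $|Fw|\le c\|F\|_{op}$ on $K$.

For a row $r$ put $g(x)=\E_x(r\cdot\zeta)$. By (ii) and (iii), $|\nabla g|=|\Cov_x(\zeta)r|\le|r|$. By (i), $g$ is odd, so $\E g(\xi)=0$. Lemma \ref{iso} gives $\E g(\xi)^2\le|r|^2$. Adding the conditional variance, which is at most $|r|^2$ by (iii), we obtain $\E\,\E_\xi(r\cdot\zeta)^2\le2|r|^2$. Hence
\[
\E\,\E_\xi|U^\top w|\le c\|F\|_{op}+\big(2\,\E|FG-\hat h|^2\big)^{1/2}.
\]
Together with \eqref{tv} and $U^\top\xi=\hat h$, this proves the inequality in (c).

Finally, each $\xi_j$ is an $L^2$ limit of continuous linear functionals of $G$. So there are continuous linear maps $F_k$ with $F_kG\to\hat h$ in $L^2$. Then $F_k\dot\mu=\Cov(F_kG,\hat h)\to\Id$. The maps $(F_k\dot\mu)^{-1}F_k$ are admissible for large $k$ and have the same $L^2$ limit. Fixing $k$, letting $c\to0$ and then letting $k\to\infty$ shows that $\omega(c)\to0$. \qed

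\section*{Appendix C: Proofs of Theorems \ref{limit}, \ref{cover} and \ref{exact}}

By (A1) and compactness there is a $\lambda>0$ with $\|\mu(\theta)-\mu(\ts)\|\ge\lambda|\theta-\ts|$ on $\Theta$. By (A3) and Markov's inequality, for every $t>0$,
\begin{equation}\label{tail}
\PP_{\theta_{n,h}}(\|S_n\|\le t)\le C_p|h|^{-p}\qquad\text{if }|h|\ge2t/\lambda\text{ and }\theta_{n,h}\in\Theta .
\end{equation}
Put $\rho_n(h)=\pi_0(\theta_{n,h})/\pi_0(\ts)$, which is bounded and vanishes when $\theta_{n,h}\notin\Theta$. Define
\[
\Lambda_n(h;x)=\rho_n(h)\,\PP_{\theta_{n,h}}(\|S_n-x\|\le c_n).
\]
The density of $h$ under $\pi_n^\epsilon$ is proportional to $\Lambda_n(h;\hat S_n)$, and
\begin{equation}\label{acc}
a_n=n^{-d/2}\pi_0(\ts)\int\Lambda_n(h;\hat S_n)\,dh .
\end{equation}

\begin{proof}[Proof of Theorem \ref{limit}(i)]
Let $x_n\to x\in\overline H$ be deterministic. By (A2), and since spheres are null, $\Lambda_n(h;x_n)\to L_c(h;x)$ for each $h$. By \eqref{tail} and dominated convergence, this convergence also holds in $L^1(dh)$. In the same way, \eqref{gtail} gives $L_c(\cdot\,;x_n')\to L_c(\cdot\,;x)$ in $L^1(dh)$ whenever $x_n'\to x$.

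Since $\hat S_n$ converges weakly to $G$, Strassen's theorem provides $G_n\sim\gamma$ with $\|\hat S_n-G_n\|\to0$ in probability. The pair $(\hat S_n,G_n)$ converges weakly to $(G,G)$. Apply the preceding paragraph to a Skorokhod representation of this pair, and use $Z_c(G)>0$ and \eqref{acc}. This gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(ii)]
Put $\tau=n^{-\delta}$ and $c_\pm=c_n\pm2\tau$, and let $A$ be the exponent in the definition of affordability. Take $G_n$ from (A5) with $h=0$. We work on the event
\[
\|\hat S_n-G_n\|\le\tau,\qquad\|\hat S_n\|\le\log n,\qquad a_n\ge n^{-A},
\]
whose probability tends to one. Write $\Lambda_n$, $L_c$ and $Z_c$ for the quantities evaluated at $\hat S_n$, $G_n$ and $G_n$ respectively, with $L_c=0$ for $c\le0$.

For $|h|\le n^\delta$, the coupling in (A5) places $\PP_{\theta_{n,h}}(\|S_n-x\|\le c_n)$ at $x=\hat S_n$ between $L_{c_-}(h)-n^{-A'}$ and $L_{c_+}(h)+n^{-A'}$, for any fixed $A'$. On this range $\rho_n\to1$ uniformly. For $|h|>n^\delta$, both $\Lambda_n$ and $L_{c_+}$ are at most $C_p|h|^{-p}$ for every $p$, by \eqref{tail} and \eqref{gtail}. Choosing $A'$ and $p$ large, we obtain
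\begin{equation}\label{sand}
(1-o(1))L_{c_-}-\chi_n\le\Lambda_n\le(1+o(1))L_{c_+}+\chi_n,\qquad \chi_n\ge0,\quad\int\chi_n\,dh\le n^{-A-1}.
\end{equation}
By \eqref{acc} it follows that $Z_{c_+}\ge n^{-A}$ for large $n$. It now suffices to prove that $Z_{c_+}/Z_{c_-}\to1$ in probability. Indeed $L_{c_-}\le L_{c_n}\le L_{c_+}$, so \eqref{sand} then gives $\int|\Lambda_n-L_{c_n}|\,dh=o_P(Z_{c_n})$, which is the assertion.

We first bound $c_n$ from below. By Lemma \ref{logc} and \eqref{gtail},
\begin{equation}\label{zup}
Z_{c_+}\le Cn^{\delta d}\gamma(B(0,c_+))+n^{-A-1}.
\end{equation}
Thus $\gamma(B(0,c_+))\ge n^{-A-d}$ for large $n$. As $H$ is infinite dimensional, for each $k$ there are $k$ continuous linear functionals of $G$ with nonsingular covariance, and so $\gamma(B(0,c))=O(c^k)$. Hence $c_+\ge n^{-o(1)}$, and therefore $c_n=n^{-o(1)}$.

Next we bound $Z_{c_n/2}$ from below. Put $\phi=(c_n/8)^{-\beta}=n^{o(1)}$, so that $\gamma(B(0,c_n/8))\ge e^{-\phi}$. Since $\Phi^{-1}(e^{-\phi})\ge-\sqrt{2\phi}$, Lemma \ref{iso} shows that with probability tending to one there is a $u\in H$ with
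\[
\|G_n-u\|\le c_n/8,\qquad|u|_H\le\sqrt{2\phi}+\log n .
\]
If $\|\dot\mu h\|\le c_n/4$, Lemma \ref{logc} then gives
\[
L_{c_n/2}(h)\ge\gamma(B(u,c_n/8))\ge\exp(-\tfrac12|u|_H^2-\phi)=\exp(-n^{o(1)}).
\]
These $h$ form a set of volume at least $c_n^d/C$, so $\log Z_{c_n/2}\ge-n^{o(1)}$.

The set $\{(g,h,c):\|g+\dot\mu h-G_n\|\le c\}$ is convex. By Lemma \ref{logc}, $L_c(h)$ is log-concave in $(h,c)$, and so $\log Z_c$ is concave in $c$. Also $\log Z_{c_-}\le d\log n$ by \eqref{zup}. Therefore
\[
0\le\log Z_{c_+}-\log Z_{c_-}\le\frac{4\tau}{c_n/2-2\tau}\big(\log Z_{c_-}-\log Z_{c_n/2}\big)\le n^{-\delta+o(1)},
\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Each $C_n$ lies in a half-space $\{\theta:v_n\cdot(\theta-\ts)\le0\}$ with $v_n\ne0$. By passing to subsequences we may assume that $c_n\to c\in[0,\infty]$.

Suppose that $c<\infty$, and fix $\alpha'\in(\alpha,\frac12]$. Theorem \ref{limit} and Theorem \ref{gauss}(b) give $\PP_{\ts}(\pi_n^\epsilon(C_n)\ge1-\alpha)\le\alpha'+o(1)$. Now let $\alpha'$ decrease to $\alpha$.

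Suppose that $c=\infty$. Put $u=(\theta-\ts)/\epsilon_n$, so that $h=c_nu$, and work on the event $\|\hat S_n\|\le\sqrt{c_n}$. By (A1), (A3) and $\epsilon_n\to0$, the ratio $S_n/c_n$ tends to $\dot\mu u$ in probability under $\PP_{\ts+\epsilon_nu}$. So $\Lambda_n(c_nu;\hat S_n)\to\mathbb I\{\|\dot\mu u\|<1\}$ for almost every $u$. By \eqref{tail} with $t=2c_n$, these functions are dominated by $C\min(1,|u|^{-p})$. The posterior of $u$ therefore converges in total variation to the uniform law on a symmetric set. Hence $\pi_n^\epsilon(C_n)\le\frac12+o_P(1)$, and the claim follows because $1-\alpha>\frac12$.

For the last statement, take for $C_n$ each of the two open half-spaces bounded by the hyperplane $\{\theta: v\cdot\theta=v\cdot\ts\}$.
\end{proof}

For Theorem \ref{exact} we need to identify the limit of the exact posterior. The second part of the next lemma is a Bernstein--von Mises theorem, proved by Le Cam's usual argument \cite{vdV}.

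\begin{lemma}\label{lan}
Suppose that (A4) and the weak convergence in (A2) hold for some linear map $\dot\mu$.
\begin{itemize}
\item[(i)] The map $\dot\mu$ is injective, its range lies in $H$, and $J=I$. If $G_n\sim\gamma$ and $\|\hat S_n-G_n\|\to0$ in probability, then $\Delta_n-\Delta(G_n)\to0$ in probability.
\item[(ii)] If (A1) and (A3) also hold, then $\|\pi_n-N(I^{-1}\Delta_n,I^{-1})\|_{TV}\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Take $F_k$ from (A4) with $\eta=1/k$. Since $\hat S_n$ converges weakly to $G$, the sequence $F_kG$ is Cauchy in probability. Call its limit $\tilde\Delta(G)$. Writing
\[
\Delta_n-\tilde\Delta(G_n)=(\Delta_n-F_k\hat S_n)+F_k(\hat S_n-G_n)+(F_kG_n-\tilde\Delta(G_n))
\]
shows that $\Delta_n-\tilde\Delta(G_n)\to0$ in probability. So $(\hat S_n,\Delta_n)$ converges weakly to $(G,\tilde\Delta(G))$. By Le Cam's third lemma, the law of $G+\dot\mu h$ has density $\exp(h\cdot\tilde\Delta-\frac12h^\top Ih)$ with respect to $\gamma$. By the Cameron--Martin theorem, $\dot\mu h\in H$ and the density equals $\exp(h\cdot\Delta-\frac12h^\top Jh)$. Both $\Delta$ and $\tilde\Delta$ are centred, so $J=I$ and $\tilde\Delta=\Delta$. As $I$ is nonsingular, $\dot\mu$ is injective.

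For (ii), let $r_n(h)$ be the likelihood ratio of $\theta_{n,h}$ to $\ts$, and put $\bar r_n(h)=\exp(h\cdot\Delta_n-\frac12h^\top Ih)$. Let $E_n$ be the event that $|\Delta_n|\le t$ and $\|\hat S_n\|\le t$. Its probability is close to one when $t$ is large. For fixed $h$, the variables $r_n(h)$ have mean at most one and converge weakly to a limit of mean one, so they are uniformly integrable. Hence $\E[\mathbb I_{E_n}|\rho_nr_n-\bar r_n|]\to0$ for each $h$. For $|h|\ge2t/\lambda$, inequality \eqref{tail} gives
\[
\E[\mathbb I_{E_n}\rho_nr_n(h)]\le C\,\PP_{\theta_{n,h}}(\|S_n\|\le t)\le C|h|^{-p}.
\]
For all $h$ we have $\E[\rho_nr_n]\le C$ and $\mathbb I_{E_n}\bar r_n\le\exp(t|h|-\frac12h^\top Ih)$. Dominated convergence now shows that $\int|\rho_nr_n-\bar r_n|\,dh\to0$ in probability. Since $\int\bar r_n\,dh$ is bounded below, normalising proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
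By Lemma \ref{lan}, $\|\pi_n-N(\hat h(G_n),J^{-1})\|_{TV}\to0$ in probability for the $G_n$ of Theorem \ref{limit}. In (a), the limit is therefore $\E\|\Pi_c(\cdot\mid G)-N(\hat h,J^{-1})\|_{TV}$. This is at most $\omega(c)$ by Theorem \ref{gauss}(c). It is positive by Theorem \ref{gauss}(a), since convolution with a law that has a density changes a Gaussian characteristic function.

For (b), apply (a) and Theorem \ref{limit}(i) with $c=1/k$. For each $k$ there is an $n_k$ such that, for $n\ge n_k$, the expected distance is at most $\omega(1/k)+1/k$ and $\PP_{\ts}(n^{d/2}a_n\ge1/M_n)\ge1-1/k$. Take $n_k$ increasing, and put $c_n=1/k$ for $n_k\le n<n_{k+1}$.

In (c), sufficiency follows from Theorem \ref{limit}(ii) and Theorem \ref{gauss}(c). For necessity, part (a) excludes any subsequence along which $c_n\to c\in(0,\infty)$. If $c_n\to\infty$ along a subsequence, then $\Lambda_n(h;\hat S_n)\to1$ in probability for every $h$, so its integral tends to infinity in probability. As $\Lambda_n$ is bounded, $\pi_n^\epsilon$ gives vanishing mass to each bounded set of $h$, whereas $\pi_n$ is tight.
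\end{proof}

\section*{Appendix D: Proofs of Theorems \ref{iid} and \ref{hmm}}

\begin{proof}[Proof of Theorem \ref{iid}]
Let $\dot\ell$ be the score at $\ts$. Differentiability in quadratic mean gives local asymptotic normality with $\Delta_n=n^{-1/2}\sum_t\dot\ell(\hat Y_t)$; see \cite{vdV}. It also gives differentiability of $P_\theta$ in total variation, so $\mu$ is differentiable with $\dot\mu h=\E_{\ts}[\psi\,h\cdot\dot\ell\,]$. Continuity and injectivity of $\mu$ are immediate. Changing one observation changes $\|\sqrt n(T_n-\mu(\theta))\|$ by at most $C/\sqrt n$, so the bounded differences inequality gives (A3) for every $p$. The pair $(\hat S_n,\Delta_n)$ is tight and has Gaussian finite dimensional limits, so Le Cam's third lemma gives the weak convergence in (A2).

Suppose that $g\in L^2(P_{\ts})$ is orthogonal to the constants and to $F\psi$ for every continuous linear functional $F$. Then $g_+P_{\ts}$ and $g_-P_{\ts}$ have the same mass and give $\psi$ the same integral. By injectivity they are equal, so $g=0$. Each coordinate of $\dot\ell$ is therefore an $L^2$ limit of centred functions of the form $F\psi-\E_{\ts}F\psi$. By independence this gives (A4). Lemma \ref{lan}(i) supplies the remaining parts of (A1) and (A2).
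\end{proof}

\begin{proof}[Proof of Theorem \ref{hmm}]
Put $\mu_j(\theta)=b_j\E_\theta f_j$. We use throughout that the $\ell^q$ norm is at most the $\ell^1$ norm. By (H2), $\mu$ is continuous, and near $\ts$
\begin{equation}\label{taylor}
\|\mu(\theta)-\mu(\ts)-\dot\mu(\theta-\ts)\|\le C|\theta-\ts|^2 .
\end{equation}
The $f_j$ determine the finite dimensional laws, so $\mu$ is injective by (H1).

\emph{Step 1: mixing bounds.} By (H1), the law of the joint chain $u$ steps ahead is within $(1-\varrho)^u$ of stationarity in total variation, from any starting point. Let $f$ be a function of $j$ consecutive observations, and write $f^t=f(Y_{t:t+j-1})$. The covariance inequality for uniformly mixing sequences gives
\begin{equation}\label{var}
\Var_\theta\Big(\sum_{t\le n}f^t\Big)\le Cjn\Var_\theta f .
\end{equation}
If $|f|\le1$ and $\mathcal S$ is a finite set of times, then for all $y>0$
\begin{equation}\label{azuma}
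\PP_\theta\Big(\Big|\sum_{t\in\mathcal S}(f^t-\E_\theta f)\Big|>yj\sqrt{|\mathcal S|}\Big)\le2e^{-y^2/C}.
\end{equation}
To see this, reveal the pairs $(X_u,Y_u)$ in order. Step $u$ changes the conditional mean of $f^t$ by at most $2$ if $t\le u<t+j$, by at most $2(1-\varrho)^{t-u}$ if $u<t$, and not at all otherwise. These bounds sum to at most $Cj$ over $u$ and also over $t$. So the martingale increments have bounds whose squares sum to at most $Cj^2|\mathcal S|$, and Azuma's inequality gives \eqref{azuma}. Minkowski's inequality and $\sum_jjb_j<\infty$ now give (A3) for every $p$.

Let $\Sigma_{ij}(\theta)=\sum_{u\in\mathbb Z}\Cov_\theta(f_i^0,f_j^u)$. The terms are bounded by $C\min\{1,(1-\varrho)^{|u|-\max(i,j)}\}$, so $\Sigma_{jj}\le Cj$. Let $G=(G_j)$ be centred Gaussian with covariances $b_ib_j\Sigma_{ij}(\ts)$. It lies in $\ell^1$ almost surely.

\emph{Step 2: the coupling in (A5).} We take $\delta=1/7$. Let $\theta=\theta_{n,h}$ with $|h|\le n^{1/7}$. Write $\tilde O(r)$ for a quantity bounded by $r$ times a power of $\log n$. Call an event negligible if its probability is $O(n^{-A})$ for every $A$. All bounds below are uniform in $h$.

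By \eqref{taylor}, replacing $\sqrt n(\mu(\theta)-\mu(\ts))$ by $\dot\mu h$ costs $O(n^{-3/14})$. Put $D=\lceil(\log n)^{2/s}\rceil$. The coordinates $j>D$ of $\sqrt n(T_n-\mu(\theta))$ have total norm $O(1/n)$, and so do those of $G$ outside a negligible event. For $j\le D$, the $j$th coordinate is $b_jV_j+\tilde O(n^{-1/2})$, where
\[
V=n^{-1/2}\sum_{t=1}^{n-D}(f_j^t-\E_\theta f_j)_{j\le D}\in\R^D .
\]

Split the times into blocks of length $l=\lfloor n^{1/3}\rfloor$, separated by gaps of length $D+\lceil\log^2n\rceil$. There are $\tilde O(n^{2/3})$ times outside the complete blocks. By \eqref{azuma} with $y=\log n$, they contribute $\tilde O(n^{-1/6})$ to $V$ outside a negligible event. The joint law of the block sums is within $n(1-\varrho)^{\log^2n}$ of the product of their laws in total variation. So, outside a negligible event, we may take them to be independent. Each contributes a centred vector of length $\tilde O(n^{-1/6})$ to $V$. By Lemma \ref{zai}, $V$ can therefore be coupled with a vector $V'\sim N(0,\Sigma')$ so that $|V-V'|=\tilde O(n^{-1/6})$ outside a negligible event. Here $\Sigma'$ is the covariance of the sum of the independent blocks.

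The decay of the covariances gives $\Sigma'_{ij}=\Sigma_{ij}(\theta)+\tilde O(n^{-1/3})$. Truncating the series for $\Sigma_{ij}$ at lag $D+\log^2n$ and applying (H2) to each term gives $\Sigma_{ij}(\theta)=\Sigma_{ij}(\ts)+\tilde O(n^{-5/14})$. For the $D\times D$ matrix $\Sigma=(\Sigma_{ij}(\ts))$ we thus have
\[
\|\Sigma'^{1/2}-\Sigma^{1/2}\|_{op}\le\|\Sigma'-\Sigma\|_{op}^{1/2}=\tilde O(n^{-1/6}).
\]
Applying the two square roots to the same standard Gaussian vector couples $V'$ with $(G_j/b_j)_{j\le D}$ to within $\tilde O(n^{-1/6})$, outside a negligible event. Gluing these couplings gives a total error of $\tilde O(n^{-1/6})=o(n^{-1/7})$. This proves the coupling in (A5), and with it the weak convergence in (A2).

\emph{Step 3: assumption (A4).} Take $k$ and $\dot\ell$ from (H3). Each coordinate of $\dot\ell$ is an $L^2$ limit of centred finite combinations of those $f_j$ that depend only on $y_{1:k}$. By \eqref{var}, the normalised sums are then close in $L^2$, uniformly in $n$. The normalised sum of such a combination equals $F\hat S_n+o(1)$, where $F$ is a finite combination of coordinate maps. This gives (A4). Lemma \ref{lan}(i) completes the verification of (A1) and (A2).

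\emph{Step 4: the rest of (A5).} By Lemma \ref{logc},
\[
\gamma(B(0,c))\ge\prod_j\PP\big(|G_j|\le c/(2j^2)\big).
\]
The variable $G_j$ has standard deviation at most $C\sqrt j\,e^{-j^s}$. For small $c$, each factor with $j\le C(\log1/c)^{1/s}$ is at least $c^2$, and the remaining factors have product at least $\frac12$. So $\gamma(B(0,c))\ge\exp\{-C(\log1/c)^{1+1/s}\}$, which is more than is required.

It remains to show that $H$ is infinite dimensional. By \eqref{var} and density, it suffices to find arbitrarily large families of functions of finitely many observations whose long-run covariance matrix is nonsingular. The observation $Y_0$ is not almost surely constant under $\PP_{\ts}$, since $\Delta_n$ has a nondegenerate limit. Take a bounded centred function $g$ with $\E_{\ts}g(Y_0)^2>0$. Let $R$ be the autocovariance and $\kappa_4$ the fourth cumulant function of the sequence $g(Y_t)$. Both are absolutely summable, by boundedness and geometric mixing. The long-run covariance of $g(Y_0)g(Y_l)$ and $g(Y_0)g(Y_{l'})$ is
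\[
\sum_{u\in\mathbb Z}\big\{R(u)R(u+l'-l)+R(u+l')R(u-l)+\kappa_4(0,l,u,u+l')\big\}.
\]
Let $l$ and $l'$ range over $\{L,2L,\dots,rL\}$. As $L\to\infty$ this $r\times r$ matrix tends to $\sum_uR(u)^2$ times the identity, and is therefore eventually nonsingular. Since $r$ is arbitrary, (A5) holds. The remaining assertions follow from Theorems \ref{cover} and \ref{exact}.
\end{proof}

\end{document}
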